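\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathscr X}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ab}{\operatorname{ab}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Triangle-free arrangements and subdirect products]{Commuting meridians, triangle-free arrangements, and subdirect products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

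\begin{abstract}
Let $G$ be the group of a central complex hyperplane arrangement, and let $\rho$ be the natural map from $G$ to the product of the groups of its rank two flats. Cohen, Falk, and Randell described the kernel of $\rho$ when $G$ has generators adapted to these flats. We determine the kernel for every arrangement: it is generated by triple commutators attached to the triangles of multiple points. If there is no such triangle, then $\rho$ is injective, so $G$ is an explicit subgroup of a product of free groups and is determined by the intersection lattice. The theorem holds more generally for coverings by subarrangements that pairwise share at most one hyperplane and contain all multiple points. When $\rho$ is injective, we compute the finiteness type of $G$ from the girth of the incidence graph, correcting an earlier formula. We also prove that the group of every graphic arrangement embeds in the product of the pure braid groups of the maximal cliques of the graph.
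\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\A=\{H_1,\dots,H_n\}$ be a central arrangement of complex hyperplanes, and let $G$ be the fundamental group of its complement. The group $G_S$ of a subarrangement $S$ is a quotient of $G$, so a family $\X$ of subarrangements gives a homomorphism
\[
\rho_\X\colon G\longrightarrow\prod_{S\in\X}G_S .
\]
If $\X$ consists of rank two flats, the target is a product of free groups. Cohen, Falk, and Randell \cite{CFR} showed that the kernel of $\rho_\X$ is generated by iterated commutators of arbitrary weight, transverse to $\X$, and they derived a sufficient condition for injectivity. Both results assume that $\X$ is \emph{retractive}, meaning that one set of meridian generators splits all the projections $G\to G_S$ at once. This hypothesis and the injectivity condition are checked on a presentation of $G$. They are not formulated in terms of the intersection lattice, which in general does not determine $G$ \cite{Ryb}.

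Call a rank two flat \emph{multiple} if it has at least three hyperplanes. Fan \cite{Fan} proved that $G$ is a product of free groups when the incidence graph of hyperplanes and multiple flats is a forest. In the presence of cycles, embeddings in products of free groups were found for several small arrangements \cite{CFR}, for a family with a single cycle \cite{ACM}, and, by Cohen and Falk \cite{CF}, for the arrangements of $K_4$-free graphs. Conjugation-free presentations are known for certain real arrangements whose cycles are suitably separated \cite{EGT,Fri}. Much more is known modulo the lower central series. Papadima and Suciu \cite{PS} gave a combinatorial condition, decomposability, under which the graded Lie algebra of $G$ splits into local pieces in degrees above one. L\"ofwall \cite{Lof} obtained such splittings of the holonomy Lie algebra over larger subarrangements, and Porter and Suciu \cite{PoS} showed that the nilpotent quotients of a decomposable arrangement group are combinatorial. These results give no control of the intersection of the lower central series, and for a decomposable arrangement that intersection is the kernel in question.

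Here we remove the retractive hypothesis and locate the kernel in the incidence graph. We work with any covering $\X$ of $\A$ by \emph{blocks}, such that two blocks share at most one hyperplane and each multiple flat lies in a block. Let $\Lambda_\X$ be the incidence graph of hyperplanes and blocks, and let $N_i$ be the subgroup of $G$ generated by all meridians of $H_i$. Our main result, Theorem~\ref{thm:kernel}, states that
\[
\ker\rho_\X=\prod\,[[N_i,N_k],N_l],
\]
where $H_i$ and $H_k$ are distinct members of a block $S$, and $H_l$ is opposite to $S$ on a six-cycle of $\Lambda_\X$. In particular, if $\Lambda_\X$ has no six-cycle, then $\rho_\X$ is injective and $[G,G]\cong\prod_S[G_S,G_S]$. For disjoint blocks this is the product theorem of Oka and Sakamoto \cite{OS}, in the case of lines.

Say that $\A$ is \emph{triangle-free} if no three hyperplanes meet pairwise in three distinct multiple flats. Taking the multiple flats as blocks, we find that the group of every triangle-free arrangement embeds in a product of free groups and can be written down from the lattice (Theorem~\ref{thm:structure}). No real structure is needed, and there is no restriction on the multiplicities or on the longer cycles. Fan's arrangements are triangle-free, and a graphic arrangement is triangle-free exactly when its graph is $K_4$-free. It also follows that the Alexander invariant of a triangle-free arrangement is separated. Suciu \cite{Su} asks whether this holds for all decomposable arrangements; we do not settle that question in general. In Theorem~\ref{thm:type} we show that the finiteness type of these groups is given by the girth of the incidence graph. This corrects the formula in \cite{CFR,CF}, see Remark~\ref{rem:correction}.

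The main step is geometric, and occupies Section~\ref{sec:commute}. In a generic plane section, we consider paths joining two lines whose meridians ought to commute but do not. We choose a shortest such path and show that it can be shortened. The use of a minimal distance was suggested by Kelly's proof of the Sylvester--Gallai theorem \cite{Cox}.

A separate and simpler argument, in Section~\ref{subsec:delete}, handles some arrangements with triangles. It shows that the group of any graphic arrangement embeds in the product of the pure braid groups of its maximal cliques, and so is linear (Theorem~\ref{thm:graphic}). This possibility was raised in \cite{CF}, where it was proved for graphs in which no two $4$-cliques share a triangle, and in some further cases.

\section{Commuting meridians}\label{sec:commute}

In this section we prove that meridians of two hyperplanes in no common block commute, modulo relations coming from six-cycles. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and we denote commutator subgroups by a prime. Hyperplanes are often identified with their indices.

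\subsection{Block systems}
The meridians of $H_i$ form one conjugacy class, so $N_i$ is normal in $G$. For $S\subseteq\A$, the kernel of the surjection $\rho_S\colon G\to G_S$ is $\prod_{i\notin S}N_i$.

\begin{definition}
A \emph{block system} on $\A$ is a family $\X$ of nonempty subsets of $\A$, called blocks, such that
\begin{enumerate}[(i)]
\item every hyperplane lies in a block;
\item distinct blocks have at most one hyperplane in common;
\item every multiple flat is contained in a block.
\end{enumerate}
Two hyperplanes are \emph{linked} if they lie in a common block, and \emph{unlinked} otherwise. A hyperplane $l$ \emph{faces} a block $S$ if $l\notin S$ and $l$ is linked with at least two members of $S$.
\end{definition}

Every hyperplane is linked with itself, and an unlinked pair is a rank two flat. By (ii), $l$ faces $S$ if and only if $l$ and $S$ are opposite vertices of a six-cycle in $\Lambda_\X$. Every arrangement has a \emph{standard} block system, consisting of the multiple flats and the singletons they do not cover. For this system we write $\rho$ and $\Lambda$ without subscripts. Thus $\A$ is triangle-free if and only if $\Lambda$ has no six-cycle.

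Fix a block system $\X$, and define normal subgroups of $G$ by
\[
D_S=\prod_{\substack{i,k\in S\\ i\ne k}}[N_i,N_k],
\qquad
W=\prod_{l\text{ faces }S}[D_S,N_l].
\]

\begin{theorem}\label{thm:commute}
If $l$ and $j$ are unlinked, then $[N_l,N_j]\subseteq W$.
\end{theorem}

The proof takes up the rest of the section. We compute in $Q=G/W$, keeping the names $N_i$ and $D_S$ for the images of these subgroups.

\begin{lemma}\label{lem:triangle}
Let $l,j$ be unlinked. Let $i\ne k$ be linked with each other and with both $l$ and $j$. Then, in $Q$,
\begin{enumerate}[(i)]
\item $[N_i,N_k]$ centralizes $N_l$ or $N_j$;
\item $[[N_l,N_i],N_k]$ centralizes $N_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the block containing $i$ and $k$. Both subgroups in the statement lie in $D_S$. If $j\notin S$, then $j$ faces $S$, and both assertions follow. If $j\in S$, then $l\notin S$, so $l$ faces $S$ and (i) holds. In this case the block $T$ containing $l$ and $i$ differs from $S$, so $k\notin T$. Then $k$ faces $T$, and $[[N_l,N_i],N_k]\subseteq[D_T,N_k]=1$.
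\end{proof}

\subsection{Connectors and routes}
By the Zariski--Lefschetz theorem \cite{HL}, we may replace $\A$ by its section with a generic affine plane. This preserves $G$, the meridians, and the rank two flats. So let the $H_i$ be pairwise nonparallel lines in $\C^2$, with union $Z$ and complement $M$. A point of $Z$ is \emph{smooth}, \emph{double}, or \emph{multiple} according as it lies on one, two, or more lines. In coordinates $(x,y)$, the complex lines on which $x$ is constant are called \emph{vertical}.

\begin{lemma}\label{lem:generic}
There are coordinates in which each $H_i$ has an equation $y=m_ix+n_i$, and
\begin{enumerate}[(i)]
\item no vertical line contains two singular points of $Z$;
\item $|m_i-m_l|\ne|m_i-m_j|$ whenever $l\ne j$;
\item in a vertical line through a singular point, no three distinct points of $Z$ lie on a real line.
\end{enumerate}
\end{lemma}

\begin{proof}
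Start with coordinates in which no $H_i$ is vertical, and replace $x$ by $x+\tau y$, with $\tau\in\C$. For all but finitely many $\tau$, no $H_i$ is vertical and (i) holds. In (ii) we may assume $i,j,l$ are distinct. The change of coordinates multiplies $(m_i-m_l)/(m_i-m_j)$ by the nonconstant function $(1+\tau m_j)/(1+\tau m_l)$.

In (iii), let $p$ be the singular point. Each of the three points is either $p$ or is cut out by a line missing $p$, and their affine ratio is a rational function of $\tau$. It is nonconstant, because exactly one of the three points goes to infinity as the vertical direction approaches that of one of these lines. Nonconstant rational functions are open maps, so (ii) and (iii) fail only on a nowhere dense set of $\tau$.
\end{proof}

Fix such coordinates. The \emph{local group} at $z\in Z$ is $L=\pi_1(B\cap M)$, for a small ball $B$ centered at $z$. It is generated by one suitable meridian for each line through $z$, and all meridians in $L$ of a given line are conjugate in $L$. It is infinite cyclic at a smooth point and abelian at a double point. In general, sending a point to the slope of the complex line joining it to $z$ defines the \emph{slope map}
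\[
B\cap M\longrightarrow\C\mathbb P^1-\{m_k\mid z\in H_k\}.
\]
This is a bundle of punctured discs, and it induces a surjection of fundamental groups with central kernel.

\begin{definition}
Let $l,j$ be unlinked. A \emph{connector} from $l$ to $j$ is a path in $\C^2$ which begins at a smooth point of $Z$ on $H_l$, ends at a smooth point of $Z$ on $H_j$, and otherwise lies in $M$. Transporting the local meridians at its ends to an interior point gives a pair $(u,v)\in N_l\times N_j$, well defined up to simultaneous conjugation. The connector is \emph{bad} if $[u,v]\ne1$ in $Q$.

A \emph{route} from $l$ to $j$ is a rectifiable path from a point of $H_l$ to a point of $H_j$ which is contained in a vertical line. It is allowed to meet $Z$ anywhere. The route is \emph{bad} if it is a uniform limit of bad connectors from $l$ to $j$.
\end{definition}

Badness of a route is unaffected by reparametrization or reversal.

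Suppose $\sigma$ is a nonconstant piecewise linear route which meets $Z$ at finitely many parameter values. The corresponding points $z_0,\dots,z_s$, listed in order and with repetitions, are its \emph{stops}. Let $B_a$ be a small ball about $z_a$, with local group $L_a$. A \emph{resolution} of $\sigma$ is a connector from $l$ to $j$ obtained by replacing a short piece of $\sigma$ about each stop $z_a$ with another path in $B_a$.

Every connector sufficiently close to $\sigma$ is homotopic, through connectors, to a resolution. Conversely, $Z\cap B_a$ is a cone on $z_a$, so radial shrinking moves any resolution arbitrarily close to $\sigma$. Hence \emph{$\sigma$ is bad if and only if it has a bad resolution.}

Given a resolution $\gamma$ with pair $(u,v)$, transport along $\gamma$ maps each $L_a$ to $Q$. We use the same letter for an element of $L_a$ and its image. Changing $\gamma$ at the interior stops amounts to inserting loops $g_a\in L_a$, and this replaces $(u,v)$ by
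\[
(u^{g_1g_2\cdots g_{s-1}},\,v).
\]
For a line $i$ through $z_a$, let $L_a^i$ be the normal subgroup of $L_a$ generated by the meridians of $i$.

\begin{lemma}\label{lem:shortest}
Suppose Theorem~\ref{thm:commute} fails. Then among the bad routes for all unlinked pairs there is one of least length $\lambda$, and $\lambda>0$. Any bad route of length $\lambda$, parametrized at constant speed, has finitely many stops and is straight between consecutive stops.
\end{lemma}

\begin{proof}
Some meridians of some unlinked pair do not commute in $Q$. The fundamental group of the part of $M$ in a generic vertical line maps onto $G$. So that line contains a piecewise linear bad connector, which is a bad route.

Take bad routes, parametrized at constant speed, with lengths tending to the infimum $\lambda$. We may assume they all go from $l$ to $j$. Such a route lying over $x$ has length at least $|(m_l-m_j)x+n_l-n_j|$, so the routes stay in a bounded set. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly. The limit is a bad route of length at most $\lambda$. If $\lambda$ were zero, there would be a bad connector in a small ball about the double point $H_l\cap H_j$, whose local group is abelian. So $\lambda>0$.

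Let $\sigma$ be bad of length $\lambda$. A subarc contained in an open ball in $M$ can be replaced by its chord, both in $\sigma$ and in the approximating connectors, without affecting badness. Thus $\sigma$ is straight on each component of $\sigma^{-1}(M)$. Each such piece joins two distinct points of the finite set in which the vertical line meets $Z$. The lengths of the pieces are therefore bounded below, and there are finitely many.
\end{proof}

\subsection{Corners of a shortest route}
Assume from now on that Theorem~\ref{thm:commute} fails. Let $\sigma$ be any bad route of length $\lambda$, from $l$ to $j$, with stops $z_0,\dots,z_s$. Let $I_a$ be the set of lines through $z_a$ that are linked with both $l$ and $j$. Let $C$ be the centralizer of $N_j$ in $Q$, a normal subgroup, and write $\equiv$ for congruence modulo $C$. Whether an element commutes with a meridian of $j$ depends only on its class modulo $C$. When we reverse $\sigma$, all this notation is taken to refer to the reversed route.

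Let $\theta_a$ be the unit complex number giving the direction of the edge from $z_{a-1}$ to $z_a$. An interior stop $z_a$ is a \emph{corner} if $\theta_a\ne\theta_{a+1}$; this includes the case $\theta_a=-\theta_{a+1}$. A resolution \emph{cuts} the corner if, near $z_a$, it follows the chord between the points at some small distance from $z_a$ on the two edges. This chord misses $z_a$. A resolution which cuts a corner is also a resolution of a strictly shorter route, so it is not bad.

\begin{lemma}\label{lem:winding}
Let $\gamma$ be any resolution of $\sigma$, and let $0<a<s$. Whether inserting $g\in L_a$ in $\gamma$ gives a bad connector depends only on the winding numbers of $g$ about the lines in $I_a$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be the pair of $\gamma$. The kernel of the winding number map $L_a\to\Z^{I_a}$ is the product of the normal subgroups $L_a^k$, for $k\notin I_a$, and $[L_a^i,L_a^k]$, for distinct $i,k\in I_a$. We claim each of these centralizes $u$ or $v$.

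If $k$ is unlinked with $l$, the part of $\sigma$ from $z_0$ to $z_a$ is a route from $l$ to $k$ of length less than $\lambda$. None of its resolutions is bad, so $L_a^k$ centralizes $u$. Likewise $L_a^k$ centralizes $v$ if $k$ is unlinked with $j$. If distinct $i,k\in I_a$ are linked, Lemma~\ref{lem:triangle}(i) applies. If they are unlinked, $z_a$ is a double point and $[L_a^i,L_a^k]=1$.

The kernel is therefore $K_1K_2$, where $K_1$ and $K_2$ are normal in $L_a$ and centralize $u$ and $v$ respectively. An element with the same winding numbers as $g$ has the form $k_1gk_2$ with $k_1\in K_1$ and $k_2\in K_2$, and $[u^{k_1gk_2},v]=[u^g,v]^{k_2}$.
\end{proof}

\begin{proposition}\label{prop:corner}
The route $\sigma$ has at most one corner.
\end{proposition}

\begin{proof}
Suppose $z_a$ and $z_b$ are consecutive corners, with $a<b$. They divide $\sigma$ into three parts, of lengths $d_1,d_2,d_3$. Reversing $\sigma$ if necessary, assume $d_1\le d_3$. The middle part is straight, so $z_a\ne z_b$, and no line of $\A$ contains both points.

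Take a bad resolution and alter it at $z_a$ and $z_b$ so that it cuts both corners. Call the result $\gamma$, with pair $(u,v)$. Then $[u^{gh},v]\ne1$ for some $g\in L_a$ and $h\in L_b$. Applying Lemma~\ref{lem:winding} at each of the two stops in turn, we may assume
\[
g\in\prod_{i\in I_a}L_a^i,\qquad h\in\prod_{k\in I_b}L_b^k .
\]
Each of $u$, $u^g$, and $u^h$ commutes with $v$, since the corresponding resolution cuts at least one corner.

Let $k\in I_b$ and let $t\in L_b$ be a meridian of $k$. We show that $t$ commutes with $[u,g]$ modulo $C$. The $L_a^i$ are normal in $L_a$, so $g=g_1g_2$, where $g_1$ lies in the product of the $L_a^i$ with $i\in I_a$ unlinked with $k$, and $g_2$ lies in the product of those with $i\in I_a$ linked with $k$. We have
\[
[u,g]=[u,g_1]\,[u^{g_1},g_2].
\]
By Lemma~\ref{lem:triangle}(ii), $t$ commutes with the second factor modulo $C$.

For the first factor, let $i\in I_a$ be unlinked with $k$, and let $r\in L_a$ be a meridian of $i$. The pair $(r,t)$ comes from a resolution of the middle part of $\sigma$, a route from $i$ to $k$ of length $d_2<\lambda$. So $[r,t]=1$. Now consider the connector which starts on $H_i$ in $B_a$, runs back along $\gamma$ to $B_0$, goes around the loop $u$, and runs forward along $\gamma$ to end on $H_k$ in $B_b$. With the ends chosen as for $r$ and $t$, its pair is $(r^u,t)$. On the forward trip it cuts the corner at $z_a$, so it is a resolution of a route of length strictly less than $2d_1+d_2\le\lambda$. Hence $[r^u,t]=1$. It follows that $t$ commutes with $g_1$ and $g_1^u$, and so with $[u,g_1]=(g_1^u)^{-1}g_1$.

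Consequently $[u,g]^h\equiv[u,g]$, and
\[
u^{gh}=u^h[u,g]^h\equiv u^hu^{-1}u^g .
\]
The right side commutes with $v$, a contradiction.
\end{proof}

\subsection{Moving the vertical line}
Choose a line $i_a$ through each stop $z_a$, with $i_0=l$ and with $i_s$ unlinked with $l$. For small $\xi\in\C$, let $\sigma_\xi$ be the polygonal route from $l$ to $i_s$ with vertices
\[
z_a+\xi\,(1,m_{i_a})\in H_{i_a},\qquad 0\le a\le s.
\]

\begin{lemma}\label{lem:move}
The length of $\sigma_\xi$ is $\lambda+\operatorname{Re}(\kappa\xi)+O(|\xi|^2)$, where
\[
\kappa=\sum_{a=1}^s\bar\theta_a\,(m_{i_a}-m_{i_{a-1}}),
\]
and $\kappa\ne0$.
\end{lemma}

\begin{proof}
The expansion follows by differentiating the length of each edge. If there is no corner, the sum telescopes to $\bar\theta_1(m_{i_s}-m_l)\ne0$. Otherwise there is exactly one corner $z_a$, by Proposition~\ref{prop:corner}, and
\[
\kappa=\bar\theta_1(m_{i_a}-m_l)+\bar\theta_s(m_{i_s}-m_{i_a}).
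\]
The two terms have different absolute values, by Lemma~\ref{lem:generic}(ii).
\end{proof}

For small $\xi$ the route $\sigma_\xi$ is uniformly close to $\sigma$. So every resolution of $\sigma_\xi$ is homotopic to a resolution of $\sigma$, the latter regarded as a route from $l$ to $i_s$. Inserting a small meridian of $i_a$ at the $a$th vertex of $\sigma_\xi$ corresponds to inserting a meridian of $i_a$ in $L_a$. If $z_a$ is smooth, this meridian generates $L_a$. Therefore the resolutions of $\sigma_\xi$ realize any prescribed choices at the smooth interior stops of $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
We rule out every possibility for a bad route $\sigma$ of length $\lambda$.

\smallskip
\noindent\emph{Case 1: all interior stops are smooth, and each endpoint is smooth or double.}
Take $i_s=j$, and choose a small $\xi$ for which $\sigma_\xi$ is shorter than $\sigma$. Some resolution of $\sigma_\xi$ matches a bad resolution of $\sigma$ at all interior stops. Since $L_0$ and $L_s$ are abelian, the choices at the ends do not affect the pair of meridians. So $\sigma_\xi$ is bad, a contradiction.

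\smallskip
Outside Case 1, some stop is a singular point $p$. By Lemma~\ref{lem:generic}(iii) every interior stop is a corner, so $s\le2$. By Lemma~\ref{lem:generic}(i) all stops other than $p$ are smooth. If $p$ occurs twice, then $s=2$ and $p=z_0=z_2$ is the double point $H_l\cap H_j$, which is Case 1. So $p$ occurs once, and up to reversal two cases remain.

\smallskip
\noindent\emph{Case 2: $p=z_s$ is a multiple point.}
Let $\gamma$ be a bad resolution, with pair $(u,v)$, based at a point of the last edge of $\sigma$ in $B_s$. The slope map at $p$ sends this base point to $\infty$. Let $J$ be the set of lines through $p$ that are unlinked with $l$; it contains $j$. We construct a meridian $v_k\in L_s$ commuting with $u$ for each $k\in J$.

Put $\theta=\theta_s$. Taking $i_s=k\in J$ in Lemma~\ref{lem:move} gives $\kappa=\bar\theta(m_k-c_0)\ne0$, where $c_0$ does not depend on $k$. Choose $c$ close to $c_0$ and on no real line through two of the slopes of $\A$, and set $\xi_k=\theta/(c-m_k)$. Then $\kappa\xi_k$ is close to $-1$. So for small $\epsilon>0$, the route $\sigma_{\epsilon\xi_k}$ from $l$ to $k$ is shorter than $\sigma$.

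The points of its last edge have the form $p+\epsilon\xi_k(1,m_k)-(0,t\theta_\epsilon)$ with $t\ge0$, where $\theta_\epsilon\to\theta$ as $\epsilon\to0$. The slope map sends such a point to
\begin{equation}\label{eq:ray}
m_k+\frac t\epsilon\,\frac{\theta_\epsilon}{\theta}\,(m_k-c).
\end{equation}
The rays $R_i=m_i+\R_{\ge0}(m_i-c)$, for the lines $i$ through $p$, are pairwise disjoint by the choice of $c$. In particular, for small $\epsilon$ the last edge meets $Z$ only at its ends. Resolve $\sigma_{\epsilon\xi_k}$ so as to match $\gamma$ at the earlier stops, which are smooth, and follow the last edge to its end. The resulting pair is $(u,v_k)$ for a meridian $v_k\in L_s$ of $k$, and $[u,v_k]=1$ by minimality. By \eqref{eq:ray}, the slope map sends $v_k$ to the loop about $m_k$ reached from $\infty$ along $R_k$.

We claim that $u$ centralizes $L_s'$. The lines through $p$ lie in a block $S$, and $l\notin S$ because $j\in S$. If $l$ faces $S$, the claim holds because $L_s'$ maps into $D_S$. If not, $J$ omits at most one line through $p$. The loops along the disjoint rays $R_i$ generate the fundamental group of the punctured sphere, and still do so when any one is omitted. Thus $L_s$ is generated by its center and the $v_k$, $k\in J$. So $L_s'\subseteq\langle v_k\mid k\in J\rangle$, proving the claim.

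Since $v$ and $v_j$ are conjugate in $L_s$, we have $v\in v_jL_s'$. Then $[u,v]=1$, a contradiction.

\smallskip
\noindent\emph{Case 3: $s=2$ and $p=z_1$.}
Reversing $\sigma$ if necessary, assume its first edge is no longer than its second. Let $\gamma$ cut the corner at $p$. Its pair $(u,v)$ satisfies $[u,v]=1$. Choose a meridian $t_i\in L_1$ for each $i\in I_1$.

We first show that $t_k$ commutes with $[u,t_i^e]$ modulo $C$, for distinct $i,k\in I_1$ and all $e\in\Z$. If $i$ and $k$ are linked, this is Lemma~\ref{lem:triangle}(ii). If they are unlinked, $p$ is a double point, so $[t_i,t_k]=1$. The route from $i$ to $k$ that goes from $p$ to $z_0$ and back has length at most $\lambda$. It is not bad, by minimality if its length is less than $\lambda$, and by Case 1 if its length equals $\lambda$. Hence $[t_i^u,t_k]=1$ as well, and $t_k$ commutes with $[u,t_i^e]=(t_i^u)^{-e}t_i^e$. It follows that
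\begin{equation}\label{eq:split}
u^{t_i^eh}\equiv u^h\,[u,t_i^e]
\qquad\text{for all }h\in\langle t_k\mid k\in I_1,\ k\ne i\rangle .
\end{equation}

Now fix $i\in I_1$. Apply Lemma~\ref{lem:move} to the lines $l,i,j$ to obtain a route $\sigma_\xi$ shorter than $\sigma$. None of its resolutions is bad. Each is homotopic to the result of inserting some $g\in L_1$ in $\gamma$. By winding about $H_i$ at the middle vertex of $\sigma_\xi$, we can give $g$ any winding number about $H_i$ while keeping its other winding numbers fixed. By Lemma~\ref{lem:winding}, there is therefore an $h$ as in \eqref{eq:split} such that $u^{t_i^eh}$ commutes with $v$ for every $e$. Comparing with $e=0$ in \eqref{eq:split}, we find that $[u,t_i^e]$ commutes with $v$ for every $e$.

Finally, let $g=\prod_{i\in I_1}t_i^{e_i}$. By repeated use of \eqref{eq:split}, $u^g$ is congruent to the product of $u$ and the elements $[u,t_i^{e_i}]$, so it commutes with $v$. By Lemma~\ref{lem:winding}, no insertion at $p$ makes $\gamma$ bad. The endpoints of $\sigma$ are smooth, so $\sigma$ has no bad resolution. This contradiction completes the proof.
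\end{proof}

\section{Products of deletion homomorphisms}

We now pass from commutation of meridians to the kernel of $\rho_\X$. Then we show how certain hyperplanes can be removed without affecting the question of injectivity.

\subsection{The kernel of \texorpdfstring{$\rho_\X$}{rho}}
Let $\X$ be a block system on $\A$. Let $F$ be the free group on $y_1,\dots,y_n$, and let $F_S$ be the subgroup generated by the $y_i$ with $i\in S$. Let $\pi_S\colon F\to F_S$ be the retraction killing the other generators, and set $\pi=(\pi_S)_{S\in\X}$. If $S\ne T$ are blocks, then $\pi_T(F_S)$ is cyclic, so
\begin{equation}\label{eq:cyclic}
\pi_T(F_S')=1.
\end{equation}
Let $V$ be the normal closure in $F$ of the commutators $[y_l,y_j]$, for $l,j$ unlinked, and $[w,y_l]$, for $S\in\X$, $w\in F_S'$, and $l\notin S$. The next lemma is a form of the injectivity criterion of \cite[\S3.2]{CFR}.

\begin{lemma}\label{lem:free}
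The kernel of $\pi$ is $V$.
\end{lemma}

\begin{proof}
The inclusion $V\subseteq\ker\pi$ follows from \eqref{eq:cyclic}. In $F/V$ the image of each $F_S'$ is normal, and the quotient by the product of these images is abelian. An element $w\in\ker\pi$ has all exponent sums zero, since the blocks cover $\A$. So $w$ is congruent modulo $V$ to a product $\prod_Sw_S$ with $w_S\in F_S'$. Applying $\pi_S$ and using \eqref{eq:cyclic} gives $w_S=1$.
\end{proof}

The braid monodromy presentation \cite{CS} provides a surjection $\varphi\colon F\to G$ sending $y_i$ to a meridian of $H_i$. Its kernel $R$ is normally generated by relators
\[
[w_{i_1}w_{i_2}\cdots w_{i_r},\,w_{i_a}],
\]
where $\{i_1,\dots,i_r\}$ is a rank two flat and each $w_i$ is a conjugate of $y_i$, depending on the flat. We need no information about the conjugating elements.

\begin{lemma}\label{lem:lift}
The kernel of $\rho_\X$ is $\varphi(\ker\pi)$.
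\end{lemma}

\begin{proof}
A relator as above is killed by $\pi_S$ unless $S$ contains two members of its flat, and at most one block does so. Let $R_S$ be the normal closure in $F$ of the relators not killed by $\pi_S$. Then $\pi_S(R_S)=\pi_S(R)$, and $\pi_T(R_S)=1$ for $T\ne S$.

We have $G_S=F_S/\pi_S(R)$, so $\varphi(\ker\pi)\subseteq\ker\rho_\X$. Conversely, if $\varphi(w)\in\ker\rho_\X$, choose $r_S\in R_S$ with $\pi_S(r_S)=\pi_S(w)$ for each $S$. Then $w\prod_Sr_S^{-1}$ lies in $\ker\pi$ and has image $\varphi(w)$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $\X$ be a block system on a central arrangement $\A$. Then
\[
\ker\rho_\X=\prod_{l\text{ faces }S}\ \prod_{\substack{i,k\in S\\ i\ne k}}[[N_i,N_k],N_l].
\]
The image of $\rho_\X$ consists of the tuples $(g_S)$ such that, for each $i$, the winding number of $g_S$ about $H_i$ is the same for all blocks $S$ containing $i$.
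\end{theorem}

\begin{proof}
The displayed product is $W$. It lies in the kernel, because $\rho_T(D_S)=1$ for $T\ne S$ and $\rho_S(N_l)=1$ for $l\notin S$. By Lemmas~\ref{lem:free} and \ref{lem:lift}, it remains to show $\varphi(V)\subseteq W$.

For unlinked $l,j$ we have $\varphi([y_l,y_j])\in W$ by Theorem~\ref{thm:commute}. Since $\varphi(F_S')\subseteq D_S$, it is now enough to show $[D_S,N_l]\subseteq W$ for all $l\notin S$. If $l$ faces $S$, this holds by definition. If not, then of any two distinct $i,k\in S$ at least one, say $i$, is unlinked with $l$. Theorem~\ref{thm:commute} then gives $[[N_i,N_k],N_l]\subseteq[N_i,N_l]\subseteq W$.

By \eqref{eq:cyclic}, the image of $\rho_\X$ contains $\prod_SG_S'$. So it is the preimage of the image of the abelianized map $\Z^n\to\prod_S\Z^S$, as claimed.
\end{proof}

\begin{corollary}\label{cor:inj}
If $\Lambda_\X$ has no six-cycle, then $\rho_\X$ is injective and restricts to an isomorphism $G'\to\prod_{S\in\X}G_S'$. In particular, $\rho$ is injective for every triangle-free arrangement.
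\end{corollary}

\begin{proof}
No hyperplane faces a block, so the kernel is trivial. Since the blocks cover $\A$, the preimage of $\prod_SG_S'$ is $G'$.
\end{proof}

Six-cycles cannot be allowed without further hypotheses: for the braid arrangement on four strands, the kernel of $\rho$ is the nontrivial group of Brunnian braids \cite[\S3.2]{CFR}.

\subsection{Removing a hyperplane}\label{subsec:delete}
In the following statement the flat $T$ may have any rank.

\begin{proposition}\label{prop:delete}
Let $T$ be a flat of a central arrangement $\A$ in $\C^\ell$, and let $H\in T$. Suppose $\{H,K\}$ is a flat for every $K\notin T$. Then $G\to G_T\times G_{\A-\{H\}}$ is injective.
\end{proposition}

\begin{proof}
Assume $T\ne\A$, and let $M$ be the complement of $\A$. Since $T$ is a flat, there is a vector $e$ lying on the hyperplanes of $T$ and on no others. Let $q\colon\C^\ell\to\C^\ell/\C e$ be the projection. The members of $T$ are unions of fibers of $q$, and the other hyperplanes are graphs of linear functions on the base. Let $\Delta$ be the union of the hyperplanes $q(K)$, for $K\in T$, and $q(K_1\cap K_2)$, for distinct $K_1,K_2\notin T$.

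Over the complement of $\Delta$, the map $q|_M$ is a bundle whose fiber $\Phi$ is a punctured plane. Its total space is Zariski open in $M$, so its fundamental group maps onto $G$. Hence the image $U$ of $\pi_1(\Phi)$ is normal in $G$. As $U$ is generated by one meridian of each $K\notin T$, it equals $\ker\rho_T$.

By hypothesis $q(H)$ is none of the $q(K_1\cap K_2)$. So the graphs are disjoint over a small disc transverse to $q(H)$ at a generic point. The part of $M$ over this disc is the product of $\Phi$ with a punctured disc. Thus some meridian of $H$ centralizes $U$. Since $U$ is normal, all meridians of $H$ do.

The image $L\subseteq G$ of the local group at $e$ maps isomorphically onto $G_T$. So $G=UL$ and $U\cap L=1$. Now $L$ contains a meridian $t$ of $H$, and $t$ centralizes $U$, so every conjugate of $t$ lies in $L$. Therefore $N_H\cap U=1$, which is the assertion.
\end{proof}

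\begin{corollary}\label{cor:leaf}
Suppose $H$ lies in at most one multiple flat of $\A$. If $\rho$ is injective for $\A-\{H\}$, then it is injective for $\A$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:delete} to the standard block $T$ containing $H$. Each standard block of $\A-\{H\}$ lies in a standard block of $\A$, so an element of $\ker\rho$ is trivial in both $G_T$ and $G_{\A-\{H\}}$.
\end{proof}

Thus $\rho$ is injective whenever $\A$ can be reduced to a triangle-free arrangement by repeatedly removing such hyperplanes. This includes all the polygon arrangements of \cite{ACM}, among them the six-line arrangement whose projective group is the Stallings group.

For a finite simple graph $\Gamma$, let $P_\Gamma$ be the group of the arrangement of hyperplanes $x_a=x_b$, one for each edge $ab$. If $X$ is a clique, $P_X$ is a pure braid group.

\begin{theorem}\label{thm:graphic}
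For every finite simple graph $\Gamma$, the natural map $P_\Gamma\to\prod_XP_X$, with $X$ ranging over the maximal cliques, is injective. Hence $P_\Gamma$ is linear and residually torsion-free nilpotent.
\end{theorem}

\begin{proof}
Induct on the number of edges. We may discard isolated vertices and assume $\Gamma$ is not complete. Choose distinct nonadjacent vertices $a,b$ and an edge $H$ at $a$. The edges not incident with $b$ form a flat $T$ containing $H$. No triangle of $\Gamma$ contains $H$ and an edge at $b$, so Proposition~\ref{prop:delete} embeds $P_\Gamma$ in $P_{\Gamma-b}\times P_{\Gamma-H}$. Both subgraphs have fewer edges, and each of their cliques lies in a maximal clique of $\Gamma$. Injectivity follows by induction. The last assertion holds because pure braid groups are linear \cite{Big,Kra} and residually torsion-free nilpotent \cite{FR}.
\end{proof}

\section{Groups of triangle-free arrangements}

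From here on $\X$ is the standard block system. We identify $G$ when $\rho$ is injective, and read off its residual and finiteness properties.

\subsection{Structure and residual properties}
For a block $S$, let $\bar G_S$ be the quotient of $G_S$ by its center. Then $G_S\cong\Z\times\bar G_S$, and $\bar G_S$ is the fundamental group of a sphere with $|S|$ punctures. For any chosen ordering of $S$ it has a presentation
\[
\bar G_S=\Big\langle\, y_{S,i},\ i\in S\ \Big|\ \prod_{i\in S}y_{S,i}=1\Big\rangle
\]
with $y_{S,i}$ a meridian of $H_i$. Put $\bar A=\prod_S\bar G_S$, and orient the edges of $\Lambda$ from blocks to hyperplanes. Following \cite[\S4.1]{CFR}, define a surjection
\[
\psi\colon\bar A\longrightarrow H^1(\Lambda,\Z)
\]
by sending $y_{S,i}$ to the class of the cochain dual to the edge $(S,i)$. The relation in $\bar G_S$ is respected because the sum of the dual edges at $S$ is a coboundary. Both $\bar A$ and $\psi$ depend only on the bipartite graph $\Lambda$.

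\begin{theorem}\label{thm:structure}
Suppose $\A$ is triangle-free or, more generally, that $\rho$ is injective. Let $c$ be the number of components of $\Lambda$. Then
\[
G\cong\Z^c\times\ker\psi .
\]
In particular, $G$ is residually free, residually torsion-free nilpotent, and linear. Triangle-free arrangements with the same rank two flats have isomorphic groups.
\end{theorem}

\begin{proof}
Each $G_S$ is the fiber product of $\Z^S$ and $\bar G_S$ over $(\bar G_S)_{\ab}$. So Theorem~\ref{thm:kernel} and Corollary~\ref{cor:inj} identify $G$ with the fiber product of $\Z^n$ and $\bar A$ over $\bar A_{\ab}$. The kernel of $\Z^n\to\bar A_{\ab}$ consists of the vectors constant on each block, and is isomorphic to $\Z^c$. The image $E$ is spanned by the coboundaries of the hyperplane vertices, so it is the kernel of $\bar A_{\ab}\to H^1(\Lambda,\Z)$. Since $E$ is free abelian, $\Z^n\cong\Z^c\times E$, and the fiber product is $\Z^c\times\ker\psi$. The listed properties pass from free groups of finite rank to their finite products and subgroups.
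\end{proof}

\begin{corollary}
Let $\A$ be triangle-free. Then the Alexander invariant $G'/G''$ is isomorphic to $\bigoplus_SG_S'/G_S''$, and is separated in the topology defined by the augmentation ideal. If $\A$ has rank at least three, the monodromy acts trivially on the first rational homology of the Milnor fiber, for every choice of multiplicities.
\end{corollary}

\begin{proof}
Abelianizing the isomorphism of Corollary~\ref{cor:inj} shows that the natural map $G'/G''\to\bigoplus_SG_S'/G_S''$ is an isomorphism. By \cite[Thm.~1.2]{Su}, this holds if and only if $\A$ is decomposable and $G'/G''$ is separated, and likewise over $\mathbb Q$. By \cite[Thm.~1.4]{Su}, the rational forms of these two conditions imply the statement about monodromy.
\end{proof}

\subsection{Finiteness type}
We use two results on the invariants $\Sigma^k$ of a finite product $A$ of nonabelian free groups of finite rank. First, a subgroup containing $A'$ is of type $F_k$, respectively $FP_k$, if and only if every nonzero character $A\to\R$ vanishing on it lies in $\Sigma^k(A)$, respectively $\Sigma^k(A,\Z)$ \cite{BR,Renz}. Second, both invariants consist of the characters that are nonzero on more than $k$ factors \cite{Mei,MMV}.

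\begin{theorem}\label{thm:type}
Suppose $\rho$ is injective. If $\Lambda$ is a forest, then $G$ is a product of free groups. Otherwise $G$ is of type $F_{g-1}$ and not of type $FP_g$, where $2g$ is the length of a shortest cycle in $\Lambda$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:structure} it suffices to treat $\ker\psi$. For a forest this is all of $\bar A$. In general, the characters of $\bar A$ vanishing on $\ker\psi$ are the homomorphisms $H^1(\Lambda,\Z)\to\R$, that is, the real $1$-cycles on $\Lambda$. Such a character is nonzero on $\bar G_S$ exactly when the $1$-cycle has a nonzero coefficient on an edge at $S$.

The support of a nonzero $1$-cycle contains a cycle of the graph, so it meets at least $g$ blocks. A shortest cycle gives a character which is nonzero on exactly $g$ factors. The nontrivial factors of $\bar A$ are nonabelian free groups, so the two quoted results finish the proof.
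\end{proof}

\begin{remark}\label{rem:correction}
In \cite[\S4.3]{CFR}, and for graphs in \cite{CF}, the type is given as $F_{m-1}$ but not $F_m$, with $m$ the number of multiple flats. (We refer to the arXiv versions.) This agrees with Theorem~\ref{thm:type} when a shortest cycle visits all the multiple flats, as for the arrangements of \cite{ACM}, and is incorrect otherwise. The reason is that each character vanishing on the subgroup must be tested separately. For instance, the seven-plane arrangement in \cite[\S4.3]{CFR} has injective $\rho$ and multiple flats $135$, $246$, $127$, $347$, $567$. The flats $135$, $127$, $347$ lie on a six-cycle, so its group is not of type $FP_3$.
\end{remark}

\subsection{Examples}

\begin{example}
In the subspace $x_1+\dots+x_6=0$ of $\C^6$, take the fifteen hyperplanes $x_a+x_b=0$, $a<b$. Three of them are dependent exactly when the corresponding pairs partition $\{1,\dots,6\}$. So there are fifteen multiple flats, forming the Cremona--Richmond configuration. Three pairwise disjoint pairs form a single partition, so the arrangement is triangle-free. The graph $\Lambda$ is connected, with $30$ vertices and $45$ edges, and the pairs $12$, $45$, $13$, $46$ lie on an eight-cycle. Hence $G$ is the product of $\Z$ with the kernel of a surjection from a product of fifteen free groups of rank two onto $\Z^{16}$. It is of type $F_3$ and not $FP_4$.
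\end{example}

\begin{example}
Let $d\ge2$, and let $E_1,\dots,E_d$ be finite subsets of $\C$, each with at least three elements. Take the hyperplanes
\[
x_0+e_1x_1+\dots+e_dx_d=0,\qquad (e_1,\dots,e_d)\in E_1\times\dots\times E_d .
\]
For generic $E_a$, any three collinear points of this grid lie on a line parallel to an axis. The multiple flats are then these lines, and the arrangement is triangle-free. Each hyperplane lies in $d$ multiple flats, of arbitrary prescribed sizes $|E_a|$. Theorems~\ref{thm:structure} and \ref{thm:type} show that $G$ is residually free, of type $F_3$ and not $FP_4$.
\end{example}

\end{document}
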